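\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\rd}{{\rm d}}
\newcommand{\dmv}{\rd_{\MV,\vartheta}}

\begin{document}

\title[Global solvability via local approximate solutions]{Global solvability for Levi flat structures via local approximate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Yao proved that the twisted complex of a Levi flat structure is globally $L^2_{loc}$-exact in degrees at least $q$ when there is a $q$-convex exhaustion function. We give a short proof. The equation is solved up to a small error in coordinate charts where its principal part has constant coefficients, and a geometric series removes the error. The argument needs no adapted global metric, no completeness and no global a priori estimate. The same iteration proves their Sobolev existence theorem on compact manifolds.
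\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The de Rham and Dolbeault complexes are special cases of the complex that Treves attached to a formally integrable subbundle $\MV\subseteq\mathbb{C}TM$ (see \cite{T92}). For both, a suitable exhaustion function forces the cohomology to vanish in high degrees, by Morse theory in the first case and by the theorem of Andreotti and Grauert \cite{AG62} in the second. A common setting is provided by \emph{Levi flat structures}, those for which $\MV+\overline{\MV}$ is also a formally integrable subbundle. Nirenberg \cite{N57} found their local normal form. Their $L^2$-theory was begun by H\"ormander \cite{H65a} and extended to forms of all degrees by Ji, Yao and Yu \cite{JYY22}.

Let $\MV$ be a Levi flat structure of rank $n$ on a manifold $M$ of dimension $m+n$, and let $N^*\MV\subseteq\mathbb{C}T^*M$ be its annihilator. Let $E$ be a \emph{basic} vector bundle, that is, a bundle with local frames (called basic) whose transition matrices are annihilated by $\MV$. Let $\vartheta$ be a smooth $1$-form such that
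\begin{equation}\label{theta}
\rd\vartheta\ \text{lies in the ideal generated by}\ N^*\MV.
\end{equation}
These data are fixed throughout, as is an integer $1\leq q\leq n$. They define a complex $\dmv$ on the bundles
\[
\Lambda_\MV^{m,k}(E)=\big(\Lambda^mN^*\MV\wedge\Lambda^k\mathbb{C}T^*M\big)\otimes E,\qquad 0\leq k\leq n.
\]
We recall it in Section \ref{prelim}, together with the notions of $q$-convexity and $q$-positivity. Our purpose is to give a short proof of the following theorem of Ji and Yao.

\begin{thm}[{\cite[Theorem 1.1]{JY25}}]\label{t1}
Let $\varphi\in C^\infty(M)$ be an exhaustion function that is $q$-convex with respect to $\MV$, and let $k\geq q$. Then every $\dmv$-closed $f\in L^2_{loc}(M,\Lambda_\MV^{m,k}(E))$ equals $\dmv u$ for some $u\in L^2_{loc}(M,\Lambda_\MV^{m,k-1}(E))$.
\end{thm}

The proof in \cite{JY25}, the only one we know of, goes through a global a priori estimate. It first builds a single Hermitian metric that is adapted to $\varphi$, by the method of Andreotti and Vesentini \cite{AV65}, and complete, so that test forms are dense. A Bochner formula with error terms is then examined at three kinds of points. One kind calls for a second integration by parts and a splitting of forms into tangential and normal parts.

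We patch approximate solutions instead of estimates. Since the equation $\dmv u=f$ involves no metric, each chart can use its own Euclidean one, chosen by diagonalizing one Hermitian form at one point. In a chart, an orthogonal projection gives a solution up to an error, and the flat Bochner identity shows that both are small when the weight is large (Proposition \ref{approx}). A partition of unity then gives
\[
f=\dmv Gf+Rf,\qquad \|Gf\|+\|Rf\|\leq\tfrac12\|f\|
\]
in a weighted $L^2$-norm. The error $Rf$ is again closed, so $u=\sum_{i\geq0}GR^if$ is a solution. This is carried out in Section \ref{existence}. Apart from elementary Hilbert space theory, the only result we quote is Nirenberg's normal form, which \cite{JY25} already needs in order to define the complex.

The second existence theorem of \cite{JY25} is proved there by elliptic regularization; for Levi flat CR manifolds see also \cite{OS00} and \cite{HM15}. In Section \ref{sobolev}, which is not needed for Theorem \ref{t1}, we obtain it from the same series.

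\begin{thm}[{\cite[Theorem 1.2]{JY25}}]\label{t2}
Let $M$ be compact and let $(L,h_L)$ be a basic line bundle that is $q$-positive with respect to $\MV$. For each integer $s\geq0$ there is an integer $\tau_s>0$ with the following property. If $\tau\geq\tau_s$ and $k\geq q$, then every $\dmv$-closed $f$ in the Sobolev space $W^s(M,\Lambda_\MV^{m,k}(L^\tau\otimes E))$ equals $\dmv u$ for some $u\in W^s(M,\Lambda_\MV^{m,k-1}(L^\tau\otimes E))$ with $\|u\|_s\leq C_{s,\tau}\|f\|_s$, where $C_{s,\tau}$ does not depend on $f$.
\end{thm}

Several ingredients are borrowed. The flat Bochner identity and the use of rapidly increasing convex functions of $\varphi$ are as in H\"ormander \cite{H65b}. The use of a real vector field in $\MV$ at the points where no convexity is assumed comes from \cite[Lemma 3.2]{JY25}, and our rescaling of a frame is the pointwise idea behind the metric of \cite{AV65}. Approximate solutions of $\bar\partial$-equations with a correcting term occur in the work of Demailly \cite[\S3.D]{D15}. \c{C}elik and Straube \cite{CS09} pass to solution operators to show that compactness in the $\bar\partial$-Neumann problem does not depend on the metric. Patching followed by a Neumann series is the usual way to build and correct a parametrix, and absorbing Sobolev errors by a large parameter goes back to Kohn \cite{K73}. Our contribution is to combine these so that all the analysis takes place in a chart.

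\section{Preliminaries}\label{prelim}
We write the complex and the convexity conditions in Nirenberg's coordinates, and then solve the constant coefficient equation approximately.

\subsection{The differential complex in flat charts}
Nirenberg's theorem \cite{N57} states that near each point of $M$ there are coordinates $(z,y,t)\in\mathbb{C}^d\times\mathbb{R}^{m-d}\times\mathbb{R}^{n-d}$ in which $\MV$ is spanned by the fields $\partial/\partial\bar z_i$ and $\partial/\partial t_j$. By a \emph{flat chart} we mean such a coordinate chart, together with a basic frame of $E$ and any frame $X_1,\dots,X_n$ of $\MV$ with constant coefficients. The fields $X_j,\bar X_l$ then all commute.

In a flat chart, choose constant $1$-forms $\omega^1,\dots,\omega^n$ whose restrictions to $\MV$ are dual to $X_1,\dots,X_n$, and put $\Theta=\rd z_1\wedge\dots\wedge\rd z_d\wedge\rd y_1\wedge\dots\wedge\rd y_{m-d}$. A section of $\Lambda_\MV^{m,k}(E)$ is a sum $\sum_{|J|=k}g_J\,\omega^J\wedge\Theta$ with coefficients in $\mathbb{C}^r$, where $r={\rm rank}\,E$. We regard it as a function with values in $\Lambda^k\mathbb{C}^n\otimes\mathbb{C}^r$ and call it a $k$-form.

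The operator $\dmv$ is $\rd-\vartheta\wedge$, acting componentwise in basic frames. Exterior multiplication by $N^*\MV$ kills $\Theta$, so $\dmv$ is well defined, and $\dmv^2=0$ by \eqref{theta}. (The further term $\Xi_\MV$ in \cite{JY25} vanishes when the closed form $\Theta$ is taken as a basic frame of $\Lambda^mN^*\MV$. Taking $\rho\Theta$ instead would only add $\rd\rho/\rho$ to $\vartheta$ locally.) Writing $\varepsilon_j=\omega^j\wedge$, we have
\begin{equation}\label{local}
\dmv=\rd_0+A,\qquad \rd_0=\sum_{j=1}^n\varepsilon_jX_j,\qquad \rd_0^2=0,
\end{equation}
where $A=-\vartheta\wedge$ has order zero. All differential operators act in the sense of distributions.

\subsection{Convexity and positivity}
For a smooth real function $\varphi$, let $\MK_\varphi$ be the set of points $p$ at which $\rd\varphi$ vanishes on $\MV_p\cap\overline{\MV}_p$. For $p\in\MK_\varphi$, the quadratic form of \cite[Definition 2.2]{JY25}, which goes back to \cite{H65a}, is
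\[
Q_{\varphi,p}(\xi)={\rm Re}\,(X\bar X\varphi+\bar Y\varphi)(p),\qquad \xi\in\MV_p,
\]
where $X,Y$ are local sections of $\MV$ such that $X_p=\xi$ and $[X,\bar X]+\bar Y$ is a section of $\MV$. In a flat chart, whatever the choice of $X$ and $Y$,
\begin{equation}\label{Q}
Q_{\varphi,p}\Big(\sum_j\xi_jX_j\Big)=\sum_{j,l}X_j\bar X_l\varphi(p)\,\xi_j\bar\xi_l.
\end{equation}
Indeed, write $X=\sum a_jX_j$ and $Z=\sum(\bar Xa_j)X_j$. Then $X\bar X\varphi=\sum a_j\bar a_lX_j\bar X_l\varphi+\bar Z\varphi$ and $[X,\bar X]=\bar Z-Z$. Hence $\bar Z+\bar Y$ lies in $\MV\cap\overline{\MV}$ and annihilates $\varphi$ at $p$.

\begin{definition}[{\cite[Definition 2.3]{JY25}}]
$(i)$ The function $\varphi$ is $q$-convex if, for every $p\in\MK_\varphi$, the restriction of $Q_{\varphi,p}$ to $\MV_p\cap{\rm Ker}\,\rd\varphi$ has at least $\dim_{\mathbb{C}}(\MV_p\cap{\rm Ker}\,\rd\varphi)-q+1$ positive eigenvalues.

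$(ii)$ A Hermitian basic line bundle $(L,h_L)$ is $q$-positive if, for the local weight $\varphi=-\log h_L(\sigma,\sigma)$ of each basic frame $\sigma$ and every $p\in\MK_\varphi$, the form $Q_{\varphi,p}$ has at least $n-q+1$ positive eigenvalues on $\MV_p$.
\end{definition}

\subsection{Local \texorpdfstring{$L^2$}{L2}-theory}
Let $X_1,\dots,X_n$ be constant complex vector fields on $\mathbb{R}^{m+n}$, and let $T=\sum c_jX_j$ be a constant linear combination that is a \emph{real} vector field, possibly zero. Give $\Lambda^k\mathbb{C}^n\otimes\mathbb{C}^r$ its standard inner product, and let $\iota_j$ be the adjoint of $\varepsilon_j$.

Let $\phi$ be a smooth real function on an open set $\Omega\subseteq\mathbb{R}^{m+n}$. In this subsection, norms and inner products of forms are those of $L^2_\phi(\Omega)=L^2(\Omega,e^{-\phi}\rd x)$. The formal adjoints of $X_l$ and $\rd_0$ are
\[
X_l^*=-\bar X_l+\bar X_l\phi,\qquad \rd_0^*=\sum_l\iota_lX_l^*.
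\]
At each point of $\Omega$ we define a Hermitian form by
\[
\MB_\phi(g)=\sum_{j,l}(X_j\bar X_l\phi)\langle\iota_lg,\iota_jg\rangle+(T\phi)|g|^2.
\]

\begin{lemma}\label{bochner}
If $g$ has compact support in $\Omega$ and $g,\rd_0g,\rd_0^*g\in L^2_\phi(\Omega)$, then
\[
\int_\Omega\MB_\phi(g)e^{-\phi}\leq\|\rd_0g\|^2+\|\rd_0^*g\|^2+\sum_j|c_j|^2\|g\|^2.
\]
\end{lemma}

\begin{proof}
The principal parts of $\rd_0$ and $\rd_0^*$ have constant coefficients, so by mollification we may assume that $g$ is smooth. From $\varepsilon_j\iota_l+\iota_l\varepsilon_j=\delta_{jl}$ and $[X_j,X_l^*]=X_j\bar X_l\phi$ we get
\[
\rd_0\rd_0^*+\rd_0^*\rd_0=\sum_jX_j^*X_j+\sum_{j,l}(X_j\bar X_l\phi)\,\varepsilon_j\iota_l.
\]
Therefore
\[
\int_\Omega\sum_{j,l}(X_j\bar X_l\phi)\langle\iota_lg,\iota_jg\rangle e^{-\phi}=\|\rd_0g\|^2+\|\rd_0^*g\|^2-\sum_j\|X_jg\|^2.
\]
Since $T$ is real and $\int_\Omega T(|g|^2e^{-\phi})=0$, we also have
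\[
\int_\Omega(T\phi)|g|^2e^{-\phi}=2\,{\rm Re}\,(Tg,g)\leq\sum_j\|X_jg\|^2+\sum_j|c_j|^2\|g\|^2.
\]
Adding the last two formulas proves the lemma.
\end{proof}

\begin{prop}\label{approx}
Let $k\geq1$. There is a linear map $S$ that assigns to each $k$-form $F\in L^2_\phi(\Omega)$ a pair of forms $SF=(u,w)$ in $L^2_\phi(\Omega)$ with
\begin{equation}\label{system}
\rd_0u+w=F,\qquad \rd_0^*w=u,
\end{equation}
and that has the following property. Let $K\subseteq U\subseteq\Omega$ with $K$ compact and $U$ open. Suppose that $\MB_\phi(g)\geq\lambda|g|^2$ on $U$ for all $k$-forms $g$, where $\lambda>0$. If $F$ is supported in $K$ and $\rd_0F\in L^2_\phi(\Omega)$, then
\begin{equation}\label{small}
\|u\|+\|w\|\leq C\lambda^{-1/4}\big(\|F\|+\|\rd_0F\|\big).
\end{equation}
The constant $C$ depends only on $K$, $U$, $T$ and the $X_j$, and not on $\phi$ or $\lambda$.
\end{prop}

\begin{proof}
The graph $\{(v,\rd_0v):v,\rd_0v\in L^2_\phi(\Omega)\}$ of $\rd_0$ on $(k-1)$-forms is closed. Let $(u,\rd_0u)$ be the orthogonal projection of $(0,F)$ onto it, and put $w=F-\rd_0u$. Orthogonality means that $(\rd_0v,w)=(v,u)$ whenever $v,\rd_0v\in L^2_\phi(\Omega)$. Taking $v$ to be a test form gives $\rd_0^*w=u$, and taking $v=u$ gives
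\begin{equation}\label{energy}
\|u\|^2+\|w\|^2=(F,w).
\end{equation}
In particular $\|u\|^2+\|w\|^2\leq\|F\|^2$.

Fix a real function $\eta\in C_c^\infty(U)$ equal to $1$ on $K$. We have $\rd_0w=\rd_0F$ and $\rd_0^*w=u$, and the commutators of $\rd_0$ and $\rd_0^*$ with $\eta$ are bounded matrix functions that do not involve $\phi$. Lemma \ref{bochner}, applied to $\eta w$, therefore yields
\[
\lambda\|\eta w\|^2\leq C\big(\|\rd_0F\|^2+\|u\|^2+\|w\|^2\big)\leq C\big(\|\rd_0F\|^2+\|F\|^2\big).
\]
Since $(F,w)=(F,\eta w)\leq\|F\|\,\|\eta w\|$, the estimate \eqref{small} follows from \eqref{energy}.
\end{proof}

\section{Global existence and regularity}
We first choose flat charts in which Proposition \ref{approx} applies, and then patch and iterate.

\subsection{The global existence theorem}\label{existence}
Convexity enters only through the following piece of linear algebra.

\begin{lemma}\label{chart}
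Let $\varphi$ be $q$-convex. Every point $p$ has a flat chart, with a constant real field $T$ in $\MV$ and a number $a\geq0$, throughout which
\begin{equation}\label{positive}
\MB_\varphi(g)+a\Big|\sum_l(\bar X_l\varphi)\iota_lg\Big|^2\geq|g|^2\quad\text{for all $k$-forms $g$ with $k\geq q$}.
\end{equation}
If $\varphi$ is instead a local weight of a $q$-positive line bundle, the same holds with $a=0$.
\end{lemma}

\begin{proof}
Start with any flat chart at $p$. It suffices to make the left side of \eqref{positive} at least $2|g|^2$ at $p$, and then to shrink the chart.

If $p\notin\MK_\varphi$, the conjugation invariant space $\MV_p\cap\overline{\MV}_p$ contains a real vector on which $\rd\varphi$ is positive. Take $a=0$ and let $T$ be a large multiple of this vector.

If $p\in\MK_\varphi$, take $T=0$. There is a subspace $W\subseteq\MV_p$ of dimension $n-q+1$ such that $Q_{\varphi,p}$ is positive definite on $W\cap{\rm Ker}\,\rd\varphi$. If $\rd\varphi$ vanishes on $\MV_p$, this is the hypothesis. Otherwise we add one vector outside ${\rm Ker}\,\rd\varphi$ to the positive subspace of dimension $n-q$ that the hypothesis provides. On the unit sphere of $W$, the compact set where $Q_{\varphi,p}\leq0$ is disjoint from ${\rm Ker}\,\rd\varphi$. Hence
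\[
H(\xi)=Q_{\varphi,p}(\xi)+a|\rd\varphi(\xi)|^2
\]
is positive definite on $W$ for large $a$, and so has at least $n-q+1$ positive eigenvalues. In the $q$-positive case this is already true for $a=0$.

Diagonalize $H$ and rescale the basis vectors. This gives a constant frame $X_1,\dots,X_n$ in which $H$ has diagonal entries $\mu_j\geq-1$ for $j<q$ and $\mu_j=q+1$ for $j\geq q$. Any $q$ or more of these entries have sum at least $2$. By \eqref{Q}, the left side of \eqref{positive} at $p$ is
\[
\sum_j\mu_j|\iota_jg|^2=\sum_{|J|=k}\Big(\sum_{j\in J}\mu_j\Big)|g_J|^2\geq2|g|^2.\qedhere
\]
\end{proof}

\begin{thm}[=Theorem \ref{t1}]\label{t1'}
If $M$ has a smooth $q$-convex exhaustion function $\varphi$ and $k\geq q$, then every $\dmv$-closed $f\in L^2_{loc}(M,\Lambda_\MV^{m,k}(E))$ equals $\dmv u$ for some $u\in L^2_{loc}(M,\Lambda_\MV^{m,k-1}(E))$.
\end{thm}

\begin{proof}
Take a locally finite open covering $\{U_\alpha\}_{\alpha\geq1}$ of $M$ such that each $U_\alpha$ is relatively compact in a chart given by Lemma \ref{chart}, with constant $a_\alpha$. On $U_\alpha$, the symbols $\rd_0$, $A$ and $\MB$ refer to that chart. Choose real functions $\psi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\psi_\alpha^2=1$.

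Fix any smooth positive density on $M$ and any Hermitian metrics on the bundles, and write $\|h\|_\phi^2=\int_M|h|^2e^{-\phi}$. Over $U_\alpha$ this norm is equivalent to the Euclidean norm of $L^2_\phi(U_\alpha)$, with constants independent of $\phi$.

\emph{Step 1: patching.} Suppose that $\phi\in C^\infty(M)$ and numbers $\lambda_\alpha>0$ satisfy
\begin{equation}\label{large}
\MB_\phi(g)\geq\lambda_\alpha|g|^2\ \text{on}\ U_\alpha\quad\text{for all $\alpha$ and all $k$-forms $g$}.
\end{equation}
Let $h$ be a $\dmv$-closed $k$-form with $\|h\|_\phi<\infty$. By \eqref{local},
\begin{equation}\label{cutoff}
\rd_0(\psi_\alpha h)=[\rd_0,\psi_\alpha]h-\psi_\alpha Ah,
\end{equation}
and the right side contains no derivative of $h$. Let $(u_\alpha,w_\alpha)=S(\psi_\alpha h)$ be given by Proposition \ref{approx} with $\Omega=U=U_\alpha$ and $K={\rm supp}\,\psi_\alpha$. Multiplying $\psi_\alpha h=\rd_0u_\alpha+w_\alpha$ by $\psi_\alpha$ and summing over $\alpha$, we find
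\begin{equation}\label{homotopy}
h=\dmv Gh+Rh,
\end{equation}
where $G$ and $R$ are given by the locally finite sums
\begin{equation}\label{GR}
Gh=\sum_\alpha\psi_\alpha u_\alpha,\qquad Rh=\sum_\alpha\big(\psi_\alpha w_\alpha-[\rd_0,\psi_\alpha]u_\alpha-\psi_\alpha Au_\alpha\big).
\end{equation}
No derivative of $u_\alpha$ or $w_\alpha$ occurs in \eqref{GR}. Thus \eqref{small} and \eqref{cutoff} give
\begin{equation}\label{contraction}
\|Gh\|_\phi+\|Rh\|_\phi\leq\sum_\alpha C_\alpha\lambda_\alpha^{-1/4}\|h\|_\phi,
\end{equation}
with constants $C_\alpha$ that depend neither on $\phi$ nor on the numbers $\lambda_\alpha$.

\emph{Step 2: the weight.} Choose $\lambda_\alpha>a_\alpha$ so large that
\begin{equation}\label{lambda}
C_\alpha\lambda_\alpha^{-1/4}\leq2^{-\alpha-1},\qquad e^{-\lambda_\alpha}\int_{U_\alpha}|f|^2\leq2^{-\alpha}.
\end{equation}
Adding a constant, we may assume that $\varphi\geq1$. Each sublevel set of $\varphi$ meets only finitely many $U_\alpha$. Hence there is a smooth positive increasing function $b$ on $\mathbb{R}$ with $b(\varphi-1)\geq\lambda_\alpha$ on $U_\alpha$ for every $\alpha$. Put
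\[
\chi(t)=\exp\int_0^tb(t')\,\rd t',\qquad \phi=\chi(\varphi).
\]
For $t\geq1$ we have $\chi(t)\geq b(t-1)$, $\chi'(t)\geq b(t)$ and $\chi''(t)\geq b(t)\chi'(t)$. So on $U_\alpha$,
\[
\phi\geq\lambda_\alpha,\qquad \chi'(\varphi)\geq\lambda_\alpha,\qquad \chi''(\varphi)\geq a_\alpha\chi'(\varphi).
\]
The first inequality and \eqref{lambda} show that $\|f\|_\phi<\infty$. The other two, with \eqref{positive}, give \eqref{large}:
\[
\MB_\phi(g)=\chi'(\varphi)\MB_\varphi(g)+\chi''(\varphi)\Big|\sum_l(\bar X_l\varphi)\iota_lg\Big|^2\geq\chi'(\varphi)|g|^2\geq\lambda_\alpha|g|^2.
\]

\emph{Step 3: iteration.} By \eqref{contraction} and \eqref{lambda}, $\|Gh\|_\phi+\|Rh\|_\phi\leq\frac12\|h\|_\phi$. By \eqref{homotopy}, $Rh$ is again $\dmv$-closed. We may therefore apply \eqref{homotopy} to $f,Rf,R^2f,\dots$ in turn, which gives
\[
\dmv\sum_{i<\nu}GR^if=f-R^\nu f,\qquad \|R^\nu f\|_\phi\leq2^{-\nu}\|f\|_\phi.
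\]
The series $u=\sum_{i\geq0}GR^if$ converges in the norm $\|\cdot\|_\phi$, hence in $L^2_{loc}$, and $\dmv u=f$.
\end{proof}

\subsection{Sobolev estimates in the compact case}\label{sobolev}
For Theorem \ref{t2} we need one more fact: the map $S$ commutes with derivatives up to terms of lower order.

\begin{lemma}\label{commute}
In Proposition \ref{approx}, let $\Omega=\mathbb{R}^{m+n}$ and $\phi\in C_c^\infty(\mathbb{R}^{m+n})$. If $F\in W^s$, then $SF\in W^s$ and
\[
\|\partial^ISF-S\partial^IF\|\leq C_{s,\phi}\|F\|_{W^{|I|-1}},\qquad 1\leq|I|\leq s.
\]
\end{lemma}

\begin{proof}
For a pair $v=(u,w)$ put $Pv=(u-\rd_0^*w,\ \rd_0u+w)$, so that \eqref{system} reads $PSF=(0,F)$. The operator $P$ is the sum of an operator with constant coefficients and a matrix function of class $C_c^\infty$. For $v\in W^1$ we have ${\rm Re}\,(Pv,v)=\|v\|^2$. By mollification,
\begin{equation}\label{coercive}
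\|v\|\leq\|Pv\|\quad\text{whenever}\ v,Pv\in L^2.
\end{equation}
The commutators of $P$ with difference quotients are uniformly bounded on $L^2$. So \eqref{coercive} shows that $v\in W^1$ if $v\in L^2$ and $Pv\in W^1$. Since $[P,\partial^I]$ has order at most $|I|-1$, induction on $j$ gives $SF\in W^j$ and $\|SF\|_{W^j}\leq C_{s,\phi}\|F\|_{W^j}$ for $j\leq s$. It remains to apply \eqref{coercive} to $v=\partial^ISF-S\partial^IF$, for which $Pv=[P,\partial^I]SF$.
\end{proof}

\begin{thm}[=Theorem \ref{t2}]
Let $M$ be compact, $(L,h_L)$ a $q$-positive basic line bundle and $s\geq0$ an integer. For all large $\tau$ and all $k\geq q$, every $\dmv$-closed $f\in W^s(M,\Lambda_\MV^{m,k}(L^\tau\otimes E))$ equals $\dmv u$ for some $u\in W^s$ with $\|u\|_s\leq C_{s,\tau}\|f\|_s$.
\end{thm}

\begin{proof}
Choose finitely many $U_\alpha$ and $\psi_\alpha$ as in the proof of Theorem \ref{t1'}. This time each chart carries a basic frame $\sigma_\alpha$ of $L$ whose weight $\phi_\alpha$ satisfies \eqref{positive} with $a=0$. We trivialize $L^\tau$ by $\sigma_\alpha^\tau$, so that \eqref{local} does not depend on $\tau$. If $h_\alpha$ is the expression of a form $h$ in the $\alpha$-th chart, we use the norms
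\[
\|h\|_j=\sum_\alpha\sum_{|I|\leq j}\|\partial^Ih_\alpha\|_{L^2_{\tau\phi_\alpha}(U_\alpha)},\qquad \|h\|_{-1}=0.
\]
Constants written $C_s$ will be independent of $\tau$.

Extend $\phi_\alpha|_{U_\alpha}$ to a real function in $C_c^\infty(\mathbb{R}^{m+n})$, and apply Proposition \ref{approx} with
\[
\Omega=\mathbb{R}^{m+n},\quad U=U_\alpha,\quad K={\rm supp}\,\psi_\alpha,\quad \phi=\tau\phi_\alpha,\quad \lambda=\tau.
\]
For a $\dmv$-closed $k$-form $h\in W^s$, put $(u_\alpha,w_\alpha)=S(\psi_\alpha h)$ and define $G,R$ by \eqref{GR}. Then \eqref{homotopy} holds as before. Let $|I|\leq j\leq s$. The form $F=\partial^I(\psi_\alpha h)$ is supported in $K$, and $\|F\|+\|\rd_0F\|\leq C_s\|h\|_j$ by \eqref{cutoff}. Hence \eqref{small} and Lemma \ref{commute} give, in the norm of $L^2_{\tau\phi_\alpha}(\mathbb{R}^{m+n})$,
\[
\|\partial^Iu_\alpha\|+\|\partial^Iw_\alpha\|\leq C_s\tau^{-1/4}\|h\|_j+C_{s,\tau}\|h\|_{j-1}.
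\]

To express the $\alpha$-th terms of \eqref{GR} in the $\beta$-th chart, we change coordinates, multiply by a matrix function independent of $\tau$, and multiply by $\gamma^\tau$, where $\sigma_\alpha=\gamma\sigma_\beta$. Now take at most $j$ derivatives. The terms in which $\gamma^\tau$ is not differentiated are bounded with constants independent of $\tau$, because $|\gamma^\tau|^2e^{-\tau\phi_\beta}=e^{-\tau\phi_\alpha}$. The other terms contain at most $j-1$ derivatives of $u_\alpha$ and $w_\alpha$. Consequently
\[
\|Gh\|_j+\|Rh\|_j\leq C_s\tau^{-1/4}\|h\|_j+C_{s,\tau}\|h\|_{j-1},\qquad 0\leq j\leq s,
\]
and we may use the same constants for all $q\leq k\leq n$.

Choose $\tau_s$ with $C_s\tau_s^{-1/4}\leq\frac14$. Given $\tau\geq\tau_s$, choose $\epsilon>0$ with $\epsilon C_{s,\tau}\leq\frac14$. The norm $\|h\|'=\sum_{j=0}^s\epsilon^j\|h\|_j$ is equivalent to $\|h\|_s$ and satisfies $\|Gh\|'+\|Rh\|'\leq\frac12\|h\|'$. As in Step 3 above, $u=\sum_{i\geq0}GR^if$ solves $\dmv u=f$, and $\|u\|'\leq\|f\|'$.
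\end{proof}

\begin{remark}
Our solution need not be the one of minimal $L^2$-norm, whose regularity is also established in \cite[Theorem 3.8]{JY25}. We do not address smooth solvability on noncompact manifolds, which is posed as a problem for complex foliations in \cite{JY26}.
\end{remark}

\end{document}
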